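\documentclass[conference,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\bp}{\bar p}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Cw}{C^{\mathtt{w}}}
\newcommand{\Cs}{C^{\mathtt{s}}}

\begin{document}

\title{A Short Converse for\\ Binary Causal-Adversary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a binary channel whose jammer may flip a $p$-fraction of the
transmitted bits, but must decide about each bit before seeing the next one.
Langberg, Jaggi and Dey showed that the capacity of this channel is at most
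$\min\{1-H(p),(1-4p)^+\}$. We give a short, self-contained proof, consisting
of a counting bound, Markov's inequality and a symmetry. One argument
yields both terms of the minimum, for deterministic and probabilistic
encoders, and under the weak as well as the strong notion of capacity. At no
extra cost it yields the tight bound of Dey, Jaggi, Langberg and Sarwate. For
uniform messages sent at a rate $\e$ above that bound, it raises their error
guarantee for probabilistic encoders from $\e^{O(1/\e)}$ to $\Omega(\e)$.
\end{abstract}

\section{Introduction}

Alice has a message for Bob, which she encodes as $n$ bits and sends one bit
at a time. Between them sits Calvin, who knows their code and may flip as many
as $pn$ of the bits. Calvin is \emph{causal}: when he acts on a bit, he has seen
that bit and the earlier ones, and nothing that follows. How fast can Alice and
Bob communicate reliably?

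Calvin can imitate random noise, which limits the rate to $1-H(p)$, where $H$
is the binary entropy function. Langberg, Jaggi and Dey~\cite{LJD} proved that
he can also limit it to $(1-4p)^+=\max\{1-4p,0\}$. Their jammer listens to a
prefix of the codeword, chooses a decoy codeword with the same prefix, and
steers the rest of the transmission to a point midway between the two.

The attack is easy to describe. The work lies in showing that the decoy is
often \emph{both} close to Alice's codeword \emph{and} the encoding of a
different message, even when Alice encodes at random. In this note we show that
the two requirements can be checked separately, in a few lines each, and
combined by a union bound. We also replace the random steering by a rule that
needs no probabilistic estimate of Calvin's expenses.

\section{Model}
\label{sec:model}

We use the model of~\cite{LJD}. Logarithms are binary.

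\noindent\textbf{Alice:} The message $U$ has distribution $p_U$ on a finite set
$\cU$, and the \emph{rate} is $R=H(U)/n$. In a \emph{deterministic code}, $U$ is
uniform and the codeword $\bX\in\{0,1\}^n$ is a function of $U$. In a
\emph{probabilistic code}, both $p_U$ and the conditional distribution of $\bX$
given $U$ are arbitrary. When $p_U$ is not uniform we assume $|\cU|\le 2^n$, as
is done in~\cite[Sec.~V]{LJD}.

\noindent\textbf{Calvin/Channel:} Calvin knows the code, including $p_U$, and
has private randomness independent of $(U,\bX)$. Whether he flips the $i$th bit
is a function of this randomness and of $X_1,\dots,X_i$. On every input and for
every value of his randomness, he flips at most $pn$ bits. The resulting word
is $\bY$.

\noindent\textbf{Bob:} Bob outputs a message $h(\bY)$. The decoder $h$ may be
random, independently of Alice and Calvin.

\noindent\textbf{Code parameters:} The \emph{error probability} $P_e$ of a code
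is the supremum of $\Pr[h(\bY)\ne U]$ over Calvin's strategies. A rate $R$ is
\emph{weakly achievable} if for each $\delta>0$ there are codes of rate
$R-\delta$, for all large $n$, with $P_e\to0$. It is \emph{strongly achievable}
if $P_e$ can moreover be made exponentially small in $n$. The suprema of these
rates are the capacities $\Cw$ and $\Cs$, so $\Cs\le\Cw$.

\noindent\textbf{Remark:} Some bound on $|\cU|$ is necessary. If $U$ takes one
fixed value with probability $1-2^{-n}$ and is otherwise uniform on
$2^{n2^n}$ further values, then $R\ge1$, and a constant decoder has error
$2^{-n}$. One may instead define $P_e$ by an unweighted average over $\cU$. Then
no bound is needed: since $|\cU|\ge2^{Rn}$, our result for uniform messages
applies directly.

\section{Related work and our results}

The two theorems of~\cite{LJD} bound by $\min\{1-H(p),(1-4p)^+\}$ the weak
capacity of deterministic codes and the strong capacity of probabilistic codes.
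The proof of the first uses the theorems of Tur\'an, Plotkin and Sanov. The
proof of the second also sorts the codewords into $n^2$ classes, and gives an
error probability of $1/\mathrm{poly}(n)$. The term $1-H(p)$ is imported from the
converse for the binary symmetric channel.

The closest work to ours, and the simplest earlier proof we know that handles
probabilistic encoders at all $p$, is by Dey, Jaggi, Langberg and
Sarwate~\cite{DJLS}. Their jammer adds noise to the prefix, and draws the decoy
from the posterior distribution. For uniform messages they prove
$\Cw\le B(p)$, where for $p\le1/4$
\begin{equation}
B(p)=\min_{0\le\bp\le p}\alpha\Bigl(1-H\Bigl(\frac{\bp}{\alpha}\Bigr)\Bigr),
\quad \alpha=1-4(p-\bp),
\label{eq:B}
\end{equation}
and $B(p)=0$ for $p>1/4$. (The expression in~\eqref{eq:B} is read as $0$ when
$\alpha=0$.) Their analysis bounds the posterior entropy of the message, samples
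many codewords with distinct messages, applies Plotkin's bound to the sample,
and controls the cost of random steering by concentration. It gives error
$\e^{O(1/\e)}$ at rate $B(p)+\e$. Chen, Jaggi and Langberg~\cite{CJL} showed that
probabilistic codes achieve $B(p)$. Related converses treat
erasures~\cite{BS}, general alphabets~\cite{CJLq,ZJLS}, and quadratic
constraints~\cite{LDJLS}, where an $\Omega(\e)$ error bound is known. The area
is surveyed in~\cite{survey}; our comparisons are with the original papers.

We prove two theorems, and use none of the above results in doing so. Both
theorems allow probabilistic encoders, and so include deterministic ones.

\begin{theorem}[Fixed block length]
\label{thm:finite}
Let $w,\ell,t$ be nonnegative integers with $w\le\ell\le n$ and $w+t\le pn$. If
no message has probability greater than $\mu$, then
\[
P_e\;\ge\;\frac12\left(1-\frac{n-\ell}{4t+2}
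-\frac{\mu\,2^{\ell}}{\binom{\ell}{w}}\right).
\]
\end{theorem}

\begin{theorem}[Capacity]
\label{thm:cap}
Fix $p$ and $\e\in(0,1]$. Every code of rate at least $B(p)+\e$ has
$P_e\ge\e^2/18-o(1)$, and $P_e\ge\e/6-o(1)$ if its message is uniform. The
$o(1)$ terms vanish as $n\to\infty$ and do not depend on the code.
Consequently,
\[
\Cs\le\Cw\le B(p)\le\min\{1-H(p),(1-4p)^+\}.
\]
\end{theorem}

The last inequality comes from taking $\bp=p$ and $\bp=0$ in~\eqref{eq:B}. Thus
Theorem~\ref{thm:cap} contains both theorems of~\cite{LJD}, as well as the
capacity bound of~\cite{DJLS}.

\subsection{Outline of proof techniques}

Calvin spends $w$ flips on the first $\ell$ bits and at most $t$ on the rest.
His attack can fail because the decoy carries Alice's own message, or because
it is too far from her codeword. These two events account for the two
subtracted terms in Theorem~\ref{thm:finite}. With $w=0$ the theorem gives the
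bound $(1-4p)^+$, and with $\ell=n$ it gives $1-H(p)$.

Most ingredients have precedents. The decoy attack is from~\cite{LJD}, and
the noisy prefix and posterior sampling are from~\cite{DJLS}. Exchanging the
true codeword with the decoy is the symmetrization argument for arbitrarily
varying channels~\cite{CN}. The bound on the mean distance of two independent
words is Plotkin's averaging~\cite{Plotkin}. Guruswami and
Smith~\cite[App.~C]{GS} used it against probabilistic encoders in the zero-rate
range $p>1/4$, where no prefix is needed; see also~\cite{Maz}. The collision
probability of the posterior is used for an authentication converse
in~\cite{BPDK}.

The simplification comes from two changes.

\emph{Counting in place of entropy.} Markov's inequality shows that the decoy
is close with some small constant probability. The entropy argument
of~\cite{DJLS} shows that its message differs from Alice's, also with small
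constant probability. Two such events need not intersect, which is why more
samples and Plotkin's bound are needed there. We use a sphere-packing count,
like the count of prefixes for deterministic codes in~\cite{LJD}. It applies to
probabilistic encoders as well, and shows that the messages differ with
probability $1-o(1)$. A union bound then suffices.

\emph{One coin in place of many.} In~\cite{LJD,DJLS}, Calvin tosses a coin at
each position where the codeword and the decoy disagree. Here he tosses a
single coin, and flips either the first $t$ such positions or the next $t$. He
cannot overspend, and the required symmetry is an identity between two words.

\section{Proof of Theorem~\ref{thm:finite}}

Let $\bS$ denote the last $n-\ell$ bits of $\bX$. Calvin attacks in three steps.
\begin{enumerate}
\item He flips a uniformly random set of exactly $w$ of the first $\ell$ bits.
Let $\bZ\in\{0,1\}^\ell$ be the prefix that Bob receives.
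\item Knowing $\bZ$, he uses fresh randomness to draw $(U',\bS')$ from the
conditional distribution of $(U,\bS)$ given $\bZ$. (On a value of $\bZ$ that has
probability zero, he picks any pair.)
\item Call a position where $\bS$ and $\bS'$ differ a \emph{disagreement}, and
number the disagreements $1,\dots,D$ from left to right. Calvin tosses a fair
coin. On heads he flips the disagreements numbered $1,\dots,t$, and on tails
those numbered $t+1,\dots,2t$, as far as they exist.
\end{enumerate}
Calvin recognizes each disagreement, and knows its number, when the bit
arrives. So the attack is causal, and it flips at most $w+t\le pn$ bits. By
construction,
\begin{equation}
(U,\bS)\text{ and }(U',\bS')\text{ are i.i.d.\ given }\bZ.
\label{eq:iid}
\end{equation}
We first bound the probability that the decoy carries Alice's message.

\begin{claim}
\label{cl:distinct}
$\Pr[U'=U]\le\mu\,2^\ell/\binom{\ell}{w}$.
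\end{claim}

\begin{IEEEproof}
Given $U$ and $\bX$, the word $\bZ$ is uniform on a set of size
$\binom{\ell}{w}$. Hence $\Pr[U=u,\bZ=\bz]\le\mu/\binom{\ell}{w}$ for all $u$ and
$\bz$. By~\eqref{eq:iid},
\begin{align*}
\Pr[U'=U]&=\sum_{\bz,u}\Pr[U=u,\bZ=\bz]\,\Pr[U'=u\mid\bZ=\bz]\\
&\le\frac{\mu}{\binom{\ell}{w}}\sum_{\bz}\sum_u\Pr[U'=u\mid\bZ=\bz].
\end{align*}
Each inner sum is $1$, and $\bz$ takes at most $2^\ell$ values.
\end{IEEEproof}

Next we bound the probability that the decoy is far away.

\begin{claim}
\label{cl:close}
$\Pr[D>2t]\le(n-\ell)/(4t+2)$.
\end{claim}

\begin{IEEEproof}
Given $\bZ$, the $i$th bits of $\bS$ and $\bS'$ are independent and equal $1$
with the same probability $q$. They differ with probability $2q(1-q)\le1/2$.
Thus $\mathbb{E}[D]\le(n-\ell)/2$, and Markov's inequality gives
$\Pr[D\ge2t+1]\le(n-\ell)/(4t+2)$.
\end{IEEEproof}

Finally, let $G$ be the event that $U\ne U'$ and $D\le2t$.

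\begin{claim}
\label{cl:error}
$\Pr[h(\bY)\ne U]\ge\frac12\Pr[G]$.
\end{claim}

\begin{IEEEproof}
By conditioning on Bob's randomness we may take $h$ to be deterministic. Let
$a(\bs,\bs')$ and $b(\bs,\bs')$ be the suffixes that Bob receives on heads and on
tails, when Alice's suffix is $\bs$ and the decoy is $\bs'$. If $\bs$ and $\bs'$
have at most $2t$ disagreements, then
\begin{equation}
b(\bs,\bs')=a(\bs',\bs).
\label{eq:mid}
\end{equation}
Indeed, both words follow $\bs$ on the first $t$ disagreements, and follow
$\bs'$ everywhere else.

Put $V=h(\bZ,a(\bS,\bS'))$. On heads, Bob errs with probability at least
$\Pr[G,\,V\ne U]$. On tails, by~\eqref{eq:mid}, he errs with probability at least
\[
\Pr[G,\;h(\bZ,a(\bS',\bS))\ne U]=\Pr[G,\;V\ne U'].
\]
The equality holds because exchanging $(U,\bS)$ with $(U',\bS')$ preserves $G$
and, by~\eqref{eq:iid}, preserves the joint distribution with $\bZ$. On $G$ we
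have $U\ne U'$, so $V$ differs from at least one of them. The two error
probabilities therefore sum to at least $\Pr[G]$.
\end{IEEEproof}

Since $\Pr[G]\ge1-\Pr[D>2t]-\Pr[U'=U]$, the three claims prove the theorem.
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:cap}}

It remains to choose $w$, $\ell$ and $t$. The following lemma is needed only
for nonuniform messages.

\begin{lemma}
\label{lem:light}
Let $r,\gamma\ge0$, and suppose that $|\cU|\le2^n$ and $H(U)\ge(r+\gamma)n$.
Then the set $\cL=\{u:p_U(u)\le2^{-rn}\}$ has probability
$\lambda\ge\gamma-1/n$.
\end{lemma}

\begin{IEEEproof}
At most $2^{rn}$ messages lie outside $\cL$. Conditioning on whether $U\in\cL$
gives $H(U)\le1+\lambda n+(1-\lambda)rn\le1+\lambda n+rn$.
\end{IEEEproof}

We may assume $p\le1/4$, because $B(1/4)=0$ and a larger budget only helps
Calvin. Write $B=B(p)$, let $\bp$ and $\alpha$ attain the minimum
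in~\eqref{eq:B}, and put $\gamma=\e/3$. Choose
\[
w=\lfloor\bp n\rfloor,\quad t=\lfloor(p-\bp)n\rfloor,\quad
\ell=n-\lfloor4(1-\gamma)t\rfloor.
\]
Then $w+t\le pn$ and $(n-\ell)/(4t+2)\le1-\gamma$. From
$(1-\alpha)n-4\le4t\le(1-\alpha)n$ we get
\[
\alpha n\le\ell\le(\alpha+\gamma)n+5.
\]
Also $\alpha-4\bp=1-4p\ge0$, so $w\le\alpha n\le\ell$. By Stirling's formula,
$\binom{\ell}{w}\ge\binom{\lceil\alpha n\rceil}{w}\ge
2^{\alpha H(\bp/\alpha)n-o(n)}$, where the exponent is read as $0$ if $\bp=0$.
Hence Theorem~\ref{thm:finite} gives
\begin{equation}
P_e\ge\tfrac12\bigl(\gamma-\mu\,2^{(B+\gamma)n+o(n)}\bigr).
\label{eq:asym}
\end{equation}

If the message is uniform, we take $\mu=2^{-(B+3\gamma)n}$ in~\eqref{eq:asym} and
obtain $P_e\ge\gamma/2-o(1)=\e/6-o(1)$.

Otherwise, apply Lemma~\ref{lem:light} with $r=B+2\gamma$, and let
$n>1/\gamma$, so that $\lambda>0$. Conditioned on $U\in\cL$, no message has
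probability above $\mu=2^{-rn}/\lambda$. Calvin uses the attack designed for this
conditional distribution; it is a legal strategy whichever message is sent.
Counting only the errors that occur when $U\in\cL$, we get
from~\eqref{eq:asym}
\[
P_e\ge\frac{\lambda}{2}\Bigl(\gamma-\frac{2^{-\gamma n+o(n)}}{\lambda}\Bigr)
\ge\frac{\gamma^2}{2}-o(1)=\frac{\e^2}{18}-o(1).
\]
In both cases $P_e$ stays bounded away from zero. As $\e$ is arbitrary, no rate
above $B$ is weakly achievable.
\hfill$\blacksquare$

\section{Conclusions}

The upper bound of~\cite{LJD} and its tight form in~\cite{DJLS} follow from a
single inequality at fixed block length. Its proof uses only two facts about
the code: no message is too likely, and two independent, identically
distributed bits differ with probability at most $1/2$.

We leave two questions untouched. The argument treats all encoders alike, so it
does not say whether deterministic codes can attain $B(p)$. Also, conditioning
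on $\cL$ costs a factor of order $\e$ in the error probability for nonuniform
messages, and we do not know whether this loss is necessary.

\end{document}
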